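\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Futuristic Forests and the Undecidability of Bender--Knuth Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex subset $\LL$ of a Coxeter group $W$ and a Coxeter element $c$ determine a Bender--Knuth billiards system. The element $c$ is \emph{futuristic} if, for every $\LL$, all periodic trajectories lie in $\LL$. The group $W$ is \emph{futuristic} if all of its Coxeter elements are, and it is \emph{ancient} if none are. Barkley, Defant, Hodges, Kravitz, and Lee asked for a characterization of these groups. We give one for all Coxeter groups whose Coxeter graphs are forests, with arbitrary edge labels. For general Coxeter graphs, we prove that no algorithm decides whether a Coxeter element is futuristic and that no algorithm decides whether a Coxeter group is ancient. We also answer four other questions of the same authors; in particular, some Coxeter groups are neither futuristic nor ancient.
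\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bender--Knuth Billiards}

Let $W$ be a Coxeter group with simple reflections $s_i$ indexed by a finite set $I$. We write $m(i,j)$ for the order of $s_is_j$ and $\Gamma_W$ for the Coxeter graph. The root system $\Phi=\Phi^+\sqcup\Phi^-$ lies in the space $V$ whose basis consists of the simple roots $\alpha_i$. Each root $\beta$ splits $W$ into the \dfn{half-spaces} $H_\beta^\pm=\{w\in W:w\beta\in\Phi^\pm\}$, and an intersection of half-spaces is called \dfn{convex}.

Given a nonempty convex set $\LL$, Barkley, Defant, Hodges, Kravitz, and Lee \cite{BDHKL} defined the \dfn{noninvertible Bender--Knuth toggles}
\[\tau_i(u)=\begin{cases}u&\text{if }\LL\subseteq H^+_{u^{-1}\alpha_i};\\ s_iu&\text{otherwise.}\end{cases}\]
In type $A$, these extend the Bender--Knuth involutions on the linear extensions of a poset. Fix an ordering $i_1,\ldots,i_n$ of $I$, and repeat it periodically. A \dfn{trajectory} is a sequence $u_0,u_1,\ldots$ with $u_j=\tau_{i_j}(u_{j-1})$. The Coxeter element $s_{i_n}\cdots s_{i_1}$ is \dfn{futuristic} if, for every $\LL$, every periodic trajectory lies in $\LL$. Equivalently, for every finite $\LL$, every trajectory reaches $\LL$. The group $W$ is \dfn{futuristic} if all of its Coxeter elements are futuristic, \dfn{ancient} if none are, and \dfn{contemporary} otherwise.

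It is shown in \cite{BDHKL} that $W$ is futuristic if it is finite, is right-angled, has rank at most $3$, has a complete Coxeter graph, or has type $\widetilde A$ or $\widetilde C$. That article also finds several ancient trees: two families generalizing $\widetilde B$ and $\widetilde D$, one more tree of rank $4$, and $\widetilde E_6,\widetilde E_7,\widetilde E_8,\widetilde F_4$. These results settle the affine groups and the simply laced trees. The general characterization is posed there as the main open problem, and we know of no later progress on it.

\subsection{Main Results}

Our first theorem solves this problem for forests. Let $(m_1,\ldots,m_k)$ denote the path with edge labels $m_1,\ldots,m_k$, and let $3^k$ stand for $k$ consecutive $3$'s.

\begin{theorem}\label{thm:forest}
Suppose $\Gamma_W$ is a forest, and delete its edges labeled $\infty$. Then $W$ is futuristic if every component of the resulting graph is one of the following, and $W$ is ancient otherwise:
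\begin{enumerate}[\upshape(F1)]
\item a Coxeter graph of finite type;
\item a tree with exactly three leaves whose labels are all odd and at least $5$;
\item a path whose labels are all at least $4$;
\item $(3^j,m,3^k)$, where $j,k\geq1$ and $m\geq 6$;
\item $(3^k,m,\mathbf z)$ or $(\mathbf y,m',3^k,m,\mathbf z)$, where $k\geq 1$ and $m,m'\in\{4,6,7,8,\ldots\}$;
\item $(3,5,\mathbf z)$ or $(3,3,5,\mathbf z)$.
\end{enumerate}
Here, $\mathbf y$ and $\mathbf z$ are possibly empty strings of odd integers that are at least $5$.
\end{theorem}

For example, $(3,4,4)$, $(3,5,3)$, and $(4,3,5)$ are ancient, while $(3,4,5)$, $(3,6,3)$, and $(4,3,6)$ are futuristic.

One might hope for a similar criterion for all Coxeter graphs, and \cite[Section~12]{BDHKL} asks whether there is at least an algorithm that recognizes futuristic Coxeter elements. There is not.

\begin{theorem}\label{thm:undecidable}
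The following problems are undecidable, even when every edge of $\Gamma_W$ is labeled $5$ or $\infty$.
\begin{enumerate}[\upshape(i)]
\item Given $\Gamma_W$ and a Coxeter element $c$, determine whether $c$ is futuristic.
\item Given $\Gamma_W$, determine whether $W$ is ancient.
\end{enumerate}
\end{theorem}

We do not determine whether one can decide if a Coxeter \emph{group} is futuristic; see Section~\ref{sec:future}. The same constructions answer four more questions from \cite[Sections~6 and~12]{BDHKL}. Below, minimality refers to standard parabolic subgroups, and the terms in (iv) are those of \cite[Section~6]{BDHKL}.

\begin{theorem}\label{thm:questions}
Each of the following exists:
\begin{enumerate}[\upshape(i)]
\item a contemporary Coxeter group;
\item a minimally ancient Coxeter group with an edge labeled $\infty$;
\item a minimally non-futuristic Coxeter group with an edge labeled $\infty$;
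\item a futuristic Coxeter element for which the small-root billiards graph has a billiards-plausible closed walk.
\end{enumerate}
\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:basics} develops tools for ruling out and for constructing periodic trajectories. Sections~\ref{sec:futuristic} and~\ref{sec:ancient} prove the two halves of Theorem~\ref{thm:forest}, and Section~\ref{sec:undecidable} proves Theorems~\ref{thm:undecidable} and~\ref{thm:questions}. Section~\ref{sec:future} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{BB}. We normalize the invariant form on $V$ so that $\ip{\alpha_i}{\alpha_i}=2$ and $\ip{\alpha_i}{\alpha_j}=-a_{ij}$ for $i\neq j$, where $a_{ij}=2\cos(\pi/m(i,j))$. An edge is \dfn{thin} if its label is $3$ and \dfn{thick} if its label is finite and at least $4$. When a label $m$ is understood, we write
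\[[k]=\frac{\sin(k\pi/m)}{\sin(\pi/m)}\qquad\text{and}\qquad a=[2].\]
Note that $[k]\geq 2$ for $3\leq k\leq m-3$. Let $\phi=2\cos(\pi/5)$. For $J\subseteq I$, we write $W_J$, $V_J$, and $\Phi_J$ for the standard parabolic subgroup, its root space, and its root system. If $J$ is independent in $\Gamma_W$, let $s_J=\prod_{j\in J}s_j$.

The support of a root is connected. By a result of Brink \cite{Brink} (see also \cite{Casselman}), \emph{each nonzero coefficient of a positive root is either $1$ or at least $\sqrt2$}. We use these facts without comment.

The \dfn{small roots} of Brink and Howlett form the smallest set that contains the simple roots and is closed under $\gamma\mapsto s_i\gamma$ whenever $-2<\ip{\gamma}{\alpha_i}<0$ \cite[Theorem~4.7.6]{BB}. In particular, their supports contain no edge labeled $\infty$. The lists of small roots below are special cases of the classification in \cite{Brink}; each is verified by checking this closure property.

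\begin{lemma}\label{lem:deodhar}
Let $pq$ be a thick edge, and let $w\in W$. If $wV_{\{p,q\}}=V_{\{p',q'\}}$, then $\{p',q'\}=\{p,q\}$. If $w$ permutes $\alpha_p$ and $\alpha_q$ and $W$ has no standard parabolic subgroup of type $H_3$, then $w$ fixes both.
\end{lemma}
\begin{proof}
In the first statement, we may assume that $w$ sends $\alpha_p,\alpha_q$ to simple roots. By \cite[Proposition~5.5]{Deodhar}, an element that sends the simple roots indexed by $J$ to simple roots is a composition of elementary moves. Such a move has the form $w_\circ(K)w_\circ(K\setminus\{i\})$, where $K$ is the component of $J\cup\{i\}$ containing $i$, the group $W_K$ is finite, and $w_\circ$ denotes a long element. For $J=\{p,q\}$, the type of $K$ is $A_1$, $B_3$, or $H_3$. In the first two cases the move fixes $\alpha_p$ and $\alpha_q$, and in the third it swaps them.
\end{proof}

We need three results from \cite[Sections~1 and~3]{BDHKL}. First, if $\Gamma_W$ is a forest, then $W$ is futuristic or ancient. Second, if an ordering of $I$ gives a futuristic element of $W$, then its restriction to $J$ gives a futuristic element of $W_J$. Third, a simply laced tree that is not of finite type is ancient.

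\section{Periodic Trajectories}\label{sec:basics}

\subsection{The Current Root}

An application of $\tau_i$ is a \dfn{step at $i$}. It either \dfn{moves} or \dfn{stays}. The \dfn{wall} of a step taken from $u$ is the root $u^{-1}\alpha_i$.

Suppose a periodic trajectory lies outside $\LL$. By the lemmas on transmitting roots in \cite[Section~3.2]{BDHKL}, there is a root $\beta$ (the negative of a transmitting root) such that $\LL\subseteq H_\beta^-$ and such that the \dfn{current root} $\gamma=u\beta$ obeys the following rules at every step $u\mapsto\tau_i(u)$ of the trajectory.
\begin{enumerate}[(R1)]
\item The root $\gamma$ is small, and $\gamma\neq\alpha_i$.
\item The step moves if $b\gamma-b'\alpha_i\in\Phi$ for some $b,b'>0$. In particular, it moves if $\ip\gamma{\alpha_i}>0$.
\item The step moves if there is a positive root $\sigma\neq\gamma$ such that no element of $W$ makes all of $\sigma,\alpha_i,-\gamma$ positive.
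\end{enumerate}
We write $x_i$ for the coefficient of $\alpha_i$ in $\gamma$. A periodic trajectory crosses a hyperplane in both directions if it crosses it at all. Its reverse is therefore a trajectory for the reverse ordering, and it obeys the same rules. We call this \dfn{reversing time}.

A step is \dfn{blocked} if $\ip\gamma{\alpha_i}\leq-2$. The cone spanned by $\gamma$ and $\alpha_i$ then contains infinitely many positive roots, so no element makes both negative. Hence, blocked steps stay whenever $\LL\subseteq H_\beta^-$ and $u\in H_\beta^+$.

The next lemma is the classical averaging argument for subadditive functions.

\begin{lemma}\label{lem:average}
Suppose $W_J$ is finite and every step at a vertex $i\in J$ satisfies
\begin{equation}\label{eq:subadditive}
x_i+x_i'\leq\sum_{j\in J\setminus\{i\}}a_{ij}x_j,
\end{equation}
where $x_i'$ is the coefficient after the step. Then the support of $\gamma$ never meets $J$.
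\end{lemma}
\begin{proof}
Let $X_i$ be the sum of $x_i$ over the steps at $i$ in one period, and let $X=\sum_{i\in J}X_i\alpha_i$. Summing \eqref{eq:subadditive} gives $\ip X{\alpha_i}\leq0$ for all $i\in J$. Thus $\ip XX\leq 0$, so $X=0$.
\end{proof}

By (R2), inequality \eqref{eq:subadditive} holds whenever no neighbor of $i$ outside $J$ is in the support.

\subsection{Star Roots}\label{subsec:star}

Consider a part of $\Gamma_W$ whose finite labels are odd and at least $5$ and whose vertices meet no thin edges. A small root supported there either is supported on an edge or is a \dfn{star root}
\[\alpha_v+\sum_{w\in N}a_{vw}\alpha_w,\]
where $N$ is an independent set of neighbors of the \dfn{center} $v$. Indeed, the step at a vertex outside the support is blocked if that vertex has a neighbor with coefficient at least $\sqrt2$, and the step at $v$ is blocked if $|N|\geq2$.

At a step at $v$, we have $N\neq\varnothing$ by (R1). If $N=\{w\}$, then (R2) forces the steps at $v$ and $w$ to move until a step at $w$ produces $a\alpha_v+\alpha_w$. We then say that $\gamma$ \dfn{crosses} from $v$ to $w$. If $N$ is the set just after a step at the center and $N'$ is the set at the next step there, then:
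\begin{enumerate}
\item[(T)] $N\cap N'=\varnothing$, and if $w\in N$ and $w'\in N'$ are adjacent, then the step at $w$ comes before the step at $w'$.
\end{enumerate}

\subsection{Hinges}

The current root can be periodic even when the trajectory is not. To detect this, we cut the Tits cone along a family of disjoint hyperplanes. The idea is related to Brink's description of reflection centralizers \cite{BrinkCentralizer}.

A \dfn{hinge} of \dfn{order} $m$ is a plane $\Pi\subseteq V$ containing $\beta$ whose roots form a system of type $I_2(m)$, where $4\leq m<\infty$. Let $\mathcal C\subseteq V^*$ be the interior of the Tits cone. It is convex, and its points have finite stabilizers. Let $D_\Pi$ be the set of points of $\mathcal C$ that vanish on the line of $\Pi$ orthogonal to $\beta$. Define $\rho\in\mathcal C$ by $\rho(\alpha_i)=1$ for all $i$, and let $W$ act on $V^*$ on the right.

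We call $\beta$ \dfn{tame} if it is conjugate neither to a root of a standard parabolic subgroup of type $H_3$ nor to a short root of one of type $B_3$. (The short roots of $(3,4)$ are the conjugates of its last simple root.)

\begin{lemma}\label{lem:hinge}
\begin{enumerate}[\upshape(i)]
\item If $\beta$ is tame, then the sets $D_\Pi$ are pairwise disjoint.
\item Let $J$ be independent, and suppose $u\beta$ and $s_Ju\beta$ are positive. Suppose the first half of the segment from $\rho u$ to $\rho s_Ju$ meets $D_\Pi$, where $\Pi$ has order $m$. Then
\[u\beta=[k]\sigma+[k+1]\sigma',\qquad k=\lfloor(m-1)/2\rfloor,\]
for positive roots $\sigma,\sigma'$ spanning $u\Pi$. If $m$ is even, then $\sigma=\alpha_j$ for some $j\in J$, this root is orthogonal to $u\beta$, and the meeting point is the midpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $f\in D_\Pi\cap D_{\Pi'}$ with $\Pi\neq\Pi'$. The average of $f$ and its reflection in $\beta$ lies in $\mathcal C$ and vanishes on $\Pi+\Pi'$. The roots in $\Pi+\Pi'$ thus form a finite parabolic subsystem of rank $3$ with two hinges. This forces type $H_3$, or type $B_3$ with $\beta$ short, which proves (i).

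In (ii), the meeting point is $fu$, where $f$ is positive on all positive roots, except that it vanishes on the $\alpha_j$ with $j\in J$ in the case of the midpoint. On $u\Pi$, the functional $f$ is a positive multiple of $\ip{u\beta}{\cdot}$. So $u\beta$ pairs nonnegatively with the two extreme positive roots $\sigma,\sigma'$ of $u\Pi$. This gives the formula. If $m$ is even, then $\ip{u\beta}\sigma=0$, so $f(\sigma)=0$.
\end{proof}

\subsection{Constructing Convex Sets}

Now let $\beta$ be any root. A root $\mu$ is \dfn{strongly orthogonal} to $\beta$ if their span is a plane whose only roots are $\pm\beta,\pm\mu$. If $W_J$ is finite and $g\beta\in\Phi_J$, we call
\[P(J,g)=W_Jg\cap H_\beta^-\]
a \dfn{piece}, and its \dfn{windows} are the roots in $g^{-1}\Phi_J\setminus\{\pm\beta\}$. If a window $\mu$ is strongly orthogonal to $\beta$, we also call $P(J,g)\cap H_\mu^+$ a piece; it has the same windows except $\pm\mu$. In both cases, linear independence shows that the windows are exactly the roots that take both signs on the piece.

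\begin{lemma}\label{lem:pieces}
Let $\KK$ be the union of a family of pieces whose intersection graph is connected. Let $\Omega$ be the set of their windows, and let $\LL$ be the convex hull of $\KK$. Suppose $u\in H_\beta^+$ is separated from some element of $\KK$ only by $\pm\beta$ and roots in $\Omega$. If $u\beta\neq\alpha_i$, then the step at $i$ from $u$ moves if and only if its wall is in $\Omega$, and $\tau_i(u)$ again satisfies the hypothesis on $u$.
\end{lemma}
\begin{proof}
A root in $\Omega$ takes both signs on $\LL$. Any other root except $\pm\beta$ has constant sign on $\KK\cup\{u\}$, hence on $\LL\cup\{u\}$.
\end{proof}

Since $\LL\subseteq H_\beta^-$, a trajectory that remains in a finite subset of $H_\beta^+$ shows that the Coxeter element is not futuristic.

\section{Futuristic Forests}\label{sec:futuristic}

Suppose $\Gamma_W$ is a forest whose components, after deleting the edges labeled $\infty$, are all listed in Theorem~\ref{thm:forest}. We use a bipartite ordering of $I$, and we call the steps at the vertices of one color class a \dfn{sweep}. The steps within a sweep commute. Assume for a contradiction that some periodic trajectory lies outside $\LL$. The supports of its current roots all lie in one of the components, say $\Delta$. By Lemma~\ref{lem:average}, $\Delta$ is not of type (F1).

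\subsection{Legs}

Let $q$ be a vertex that meets no thin edge. A \dfn{leg} at $q$ is a path $q=q_0,q_1,\ldots,q_l$ with $l\geq0$ whose labels are odd and at least $5$ and in which $q_1,\ldots,q_l$ have no other neighbors in $\Delta$.

\begin{lemma}\label{lem:leg}
The current root never crosses an edge of a leg. Its support cannot remain forever in a union of at most three legs at $q$.
\end{lemma}
\begin{proof}
After a crossing from $q_{k-1}$ to $q_k$, property (T) and (R1) force a crossing from $q_k$ to $q_{k+1}$. This is impossible when $k=l$. Reversing time rules out crossings toward $q$. In the second statement, the center would therefore be fixed, with $|N|\geq2$ at each of its steps. By (T), it would need four neighbors in the union.
\end{proof}

This rules out (F2), so $\Delta$ is a path.

\begin{lemma}\label{lem:stuck}
Let $pq$ be a thick edge of $\Delta$ such that $p$ meets a thin edge. No step passes, in either direction, between a root supported on $q$'s side of this edge and a root whose support contains $p$.
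\end{lemma}
\begin{proof}
Reversing time if necessary, suppose a step removes $p$. The reverse step is not blocked, so $x_q=1$. By inspection of (F4)--(F6), the side containing $q$ is a leg or has only thin edges. If it is a leg, the next step at $q$ violates (R1) or Lemma~\ref{lem:leg}. Otherwise, $\gamma$ is a string of $1$'s that loses its end nearest $p$ in every sweep, and (R1) eventually fails.
\end{proof}

\begin{lemma}
The root $\beta$ is tame.
\end{lemma}
\begin{proof}
If not, then $\Delta$ has type (F5) or (F6), and $\beta$ is conjugate to $\alpha_q$, where $pq$ is an edge as in Lemma~\ref{lem:stuck} with label $4$ or $5$ and with a leg at $q$. Let $J$ consist of $q$ and the vertices of the thin edges. It has type $B$, $H_3$, or $H_4$.

A small root conjugate to $\beta$ is supported on the leg, lies in $\Phi_J$, or equals $s_{q_1}\gamma'$ for some $\gamma'\in\Phi_J$ with $x_q=1$. To check closure, note that the step at $q$ is blocked when $x_q=1$ and $x_p,x_{q_1}\neq0$. Also, in type $B$ the relevant roots of $\Phi_J$ have coefficients $\sqrt2,\ldots,\sqrt2,1$, so they cannot extend across a thick edge at the other end of $J$.

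By Lemmas~\ref{lem:leg} and~\ref{lem:stuck}, $\gamma$ is never supported on the leg. So if $x_{q_1}\neq0$, then $x_q=1$ and $x_p\geq a_{pq}$, and the step at $q$ stays. Hence \eqref{eq:subadditive} holds for all steps in $J$, contradicting Lemma~\ref{lem:average}.
\end{proof}

\subsection{Passages}

Now $\Delta$ has type (F3), (F4), or (F5), so it contains neither $H_3$ nor $F_4$. Draw it horizontally, and write a root as its string of nonzero coefficients. Up to left--right reflection, each small root conjugate to $\beta$ has one of the following forms.
\begin{enumerate}[(S1)]
\item It is supported on a thick edge.
\item It is a nonempty \dfn{block} of $1$'s joined by thin edges, possibly continued on one or both sides. A continuation is either a \dfn{tail} $a,\ldots,a$, which is entered through a thick edge and proceeds along thin edges, or a string $2,\ldots,2,\sqrt2$ whose edges are thin except for a final $4$.
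\item It is $[3],a,\ldots,a$ with $m\geq6$ or $2,2a,\ldots,2a,a,\ldots,a$ with $m=6$, where the first edge has label $m$ and the others are thin. The part after the first vertex is again called a \dfn{tail}.
\end{enumerate}
For closure, observe that the following steps are blocked: extending a coefficient $\geq\sqrt2$ across a thick edge, or a coefficient $\geq2$ across any edge; a step at a one-vertex block continued on both sides; a step at the end of a longer block next to a tail with $m\geq6$; a step at the first of several $a$'s in (S3) when $m\geq7$; and a step at the $2$ next to a $2a$.

A tail is \dfn{extendable} if its first vertex meets a thin edge. Since $\beta$ is tame, this implies $m\geq6$.

From now on, $u_t$ and $\gamma_t$ denote the element and the current root after $t$ sweeps. A \dfn{passage} through a thick edge labeled $m$ is one of the following events, where the edge lies in the support of the indicated roots.
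\begin{enumerate}[(P1)]
\item ($m\geq5$) Consecutive roots $\gamma_t$ are supported on the edge and have coefficients $([2],[3])$, $([4],[3])$, $([4],[5])$, and so on, ending with $[m-3]$ and $[m-2]$.
\item ($m=4$) A sweep toggles the last vertex of $\sqrt2,2,\ldots,2,1$, where the $2$'s may be absent.
\item ($m=6$) A sweep toggles the last vertex of $2,2a,\ldots,2a,a$.
\end{enumerate}
Every $\gamma_t$ that is supported on an edge and has both coefficients greater than $1$ belongs to a passage (P1). Indeed, the steps on the edge move by (R2), and the steps at its neighbors are blocked during the passage. In (P2) and (P3), the sweep fixes $\gamma_t$. However, $\gamma_t$ and the simple root of the last vertex span a system of type $I_2(m)$, so the step at that vertex moves by (R2). Each passage therefore has a hinge $\Pi$, where $u_t\Pi$ is this span, or the span of the edge in (P1).

Join the points $\rho u_t$ by segments to get a closed curve in $\mathcal C$.

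\begin{lemma}\label{lem:curve}
The curve crosses $D_\Pi$ once in the middle of each passage with hinge $\Pi$. It has no other meetings with the sets $D_\Pi$.
\end{lemma}
\begin{proof}
The first statement is a dihedral computation. For the second, apply Lemma~\ref{lem:hinge}(ii) at the nearer endpoint $\rho u_t$ to a meeting with a hinge of order $m'$. If $\gamma_t$ is supported on an edge, then $\sigma,\sigma'$ are the simple roots of that edge, and we are in the middle of (P1) or (P2).

Suppose the support is larger. In case (S2), the coefficient $1$ forces $m'=4$ and $\gamma_t=\alpha_j+\sqrt2\sigma'$. The block is then $\{j\}$, and $\ip{\gamma_t}{\alpha_j}=0$, so we are in (P2). In case (S3), the last coefficient lies in $[\sqrt3,2)$. This forces $m'=6$ and $\gamma_t=\sqrt3\alpha_j+2\sigma'$. Only the coefficient at $j$ can be less than $2$, so we are in (P3).
\end{proof}

If $\gamma_t$ has form (S2), its \dfn{rear} is the vertex just left of the block if that vertex is in the support, and the leftmost vertex of the block otherwise.

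\begin{lemma}\label{lem:rear}
Suppose $\gamma_t$ has form \textup{(S2)} with no extendable tail and the next sweep toggles its rear. Then there is a next passage, and it is through the first thick edge to the right of the block.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stuck}, no extendable tail can be created. Unless the rear is the whole block, (R2) turns it from $2$ to $1$ or removes it from the support. In that case the sweep is not a passage, the new block overlaps the old one, and $\gamma_{t+1}$ again satisfies the hypotheses. Thus, the left continuation disappears, and then the left end of the support moves right until it is the whole block. By (R1), there is then a continuation on the right, and toggling the rear starts a passage (P1) or (P2).
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose $\gamma_t$ has an extendable tail. Then $t$ lies between two consecutive passages through the thick edge at which the tail begins, and their hinges are different.
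\end{lemma}
\begin{proof}
Number the vertices so that the thick edge is $01$ and the tail of $\gamma_t$ is $1,\ldots,r_t$. By Lemma~\ref{lem:stuck}, the tail cannot vanish. We have $\ip{\gamma_t}{\alpha_{r_t}}=a>0$ unless $\gamma_t$ is $[3],a$ or $2,2a,\ldots,2a,a$, and these roots begin or end a passage through $01$. Away from such passages, a sweep that toggles $r_t$ decreases $r_t$ by $1$, and any other sweep increases it by $0$ or $1$. Consequently:
\begin{equation}\label{eq:tent}
\text{once $r_t$ fails to increase, it decreases in every sweep until the next passage.}
\end{equation}
So the next passage is through $01$, and so is the previous one. Let $\Pi$ be the hinge of the previous passage and $\Pi'$ that of the next.

After the previous passage, the coefficients $2a$ (if any) drop to $a$ one at a time, and then $x_0$ drops to $1$. Call that time $0$. Until then, $u_t\Pi$ contains the sum of the simple roots in the tail with coefficient $a$. Indeed, this holds at the end of the passage and is preserved by moves in the tail, and the move at $0$ preserves the plane. Thus $\alpha_1+\cdots+\alpha_{r_0}\in u_0\Pi$. We have $r_0\geq2$, since otherwise the next sweep would remove the tail. Symmetrically, if $T$ is the last time before the next passage at which $x_0=1$, then $\alpha_1+\cdots+\alpha_{r_T}\in u_T\Pi'$ and $r_T\geq2$. The number $T$ is odd, and \eqref{eq:tent} gives
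\[r_t\geq 2+\min(t,T-t)\qquad(0\leq t\leq T).\]

We claim that a step at $k$ moves whenever $1\leq k<r_t$, $x_k=a$, and $\ip\gamma{\alpha_k}=0$. Let $\sigma=\alpha_{k+1}+\cdots+\alpha_{r_t}$. The roots $\alpha_k,\sigma,-\gamma$ have the Gram matrix of the infinite Coxeter group $(3,m)$, so their cone contains infinitely many roots. The long element of $W_{\{k,\ldots,r_t\}}$ makes all three negative. Two elements of $W$ disagree on the signs of only finitely many roots, so no element makes all three positive. The claim follows from (R3).

By induction, the claim applies to $k=t+1$ in the sweep following time $t$, as long as $t+1<r_t$. This move deletes $\alpha_{t+1}$ from the sum that we are tracking. At time $t=(T-1)/2$, we obtain
\[\alpha_{t+1}+\cdots+\alpha_{r_t}\in u_t\Pi,\qquad\text{and, by reversing time,}\qquad \alpha_{t+2}+\cdots+\alpha_{r_t}\in u_t\Pi'.\]
These two roots and $\gamma_t$ are linearly independent, so $\Pi\neq\Pi'$.
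\end{proof}

\begin{proposition}\label{prop:futuristic}
The forests listed in Theorem~\ref{thm:forest} are futuristic.
\end{proposition}
\begin{proof}
Each $\gamma_t$ belongs to a passage, has an extendable tail, or satisfies the hypotheses of Lemma~\ref{lem:rear} after possibly reversing time. So passages occur. Just after a passage, either the root has an extendable tail, or (up to reflection) Lemma~\ref{lem:rear} applies with the block to the right of the edge just passed. By Lemmas~\ref{lem:tail} and~\ref{lem:deodhar}, consecutive passages have different hinges.

Our closed curve therefore crosses a family of hyperplanes that are pairwise disjoint in the convex set $\mathcal C$, and it never crosses the same one twice in a row. The half-spaces of $\mathcal C$ that it enters are strictly nested, which is impossible for a closed curve.
\end{proof}

\section{Ancient Forests}\label{sec:ancient}

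We continue to use bipartite orderings. A \dfn{cap} at a vertex $v$ consists of two new vertices $p$ and $r$. It is a \dfn{fork} if its edges are $vp$ and $vr$. It is an \dfn{$(m,m')$-hook} if its edges are $vp$ and $pr$, labeled $m$ and $m'$. All labels in this section are finite. In the next proof, we symmetrize a convex set by reflections, as was done for type $\widetilde B$ in \cite[Section~10]{BDHKL}.

\begin{proposition}\label{prop:caps}
Take a path $v_0,\ldots,v_n$ with $n\geq0$. Attach a cap at $v_0$, and attach either a second cap or a thick edge $v_ne$ at $v_n$. The resulting tree is ancient in the following cases.
\begin{enumerate}[\upshape(A)]
\item The labels of the path are odd and at least $5$, each cap is a fork with two thick edges or an $(m,3)$-hook with $m\geq4$, and $v_ne$ (if present) has an even label.
\item The path is thin, $v_ne$ is present, and the cap is one of the following: a fork with two thin edges; an $(m,3)$-hook with $m\geq6$, where $n\geq1$; a fork with $v_0r$ thin, where $n=0$; or a $(3,5)$-hook, where $n=0$.
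\end{enumerate}
\end{proposition}
\begin{proof}
In case (B), let $y$ be the following neighbor of $v_n$ along a thin edge: $v_{n-1}$ if $n\geq1$, and otherwise $r$ for a fork and $p$ for a hook.

\medskip\noindent\textbf{The convex set.}
Let $\beta=\alpha_{v_0}$ and $g_0=\id$. Write $v_{n+1}=e$ if $e$ is present. When $v_kv_{k+1}$ has an odd label, let $g_{k+1}$ be the element of $W_{\{v_k,v_{k+1}\}}g_k$ that sends $\beta$ to $\alpha_{v_{k+1}}$. We use the following pieces:
\begin{itemize}
\item $P(\{v_k,v_{k+1}\},g_k)$ for each edge $v_kv_{k+1}$;
\item $P(\{v_k,p\},g_k)$ and $P(\{v_k,r\},g_k)$ for a fork or $(m,3)$-hook at $v_k$;
\item $P(\{v_0,p,r\},\id)\cap H_\theta^+$ for a $(3,5)$-hook, where $\theta=\phi\alpha_{v_0}+2\phi\alpha_p+\phi^2\alpha_r$;
\item $P(\{e,y\},g_{n+1})$ if $v_ne$ has an odd label.
\end{itemize}
If $v_ne$ has an even label, let $t$ be the reflection in $g_n^{-1}W_{\{v_n,e\}}g_n$ that fixes $\beta$. If it has an odd label, let $t=g_{n+1}^{-1}s_yg_{n+1}$. Let $G$ be generated by $t$ (if defined) and by $s_r$ for each hook. The group $G$ fixes $\beta$. Its generators commute, except that $G$ is conjugate to $W_{\{p,r\}}$ when a $(3,5)$-hook is combined with an odd label. So $G$ is finite.

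Each generator of $G$ preserves one of the pieces. We may therefore apply Lemma~\ref{lem:pieces} to all right $G$-translates of the pieces. The resulting toggles commute with right multiplication by $G$, so we need only follow the coset $uG$. Every root in $\Omega$ that is strongly orthogonal to $\beta$ has its reflection in $G$. Hence, a step whose wall is strongly orthogonal to $\beta$ does not change $uG$. This includes every step at a vertex that is neither in nor adjacent to the support of $\gamma=u\beta$.

\medskip\noindent\textbf{The trajectory.}
Along the path, the trajectory goes from $g_k$ to $g_{k+1}$ by alternating $s_{v_{k+1}}$ and $s_{v_k}$. The last move for one edge and the first move for the next occur in the same sweep. At a cap at $v$, successive sweeps take $(x_v,x_p,x_r)$ from $(1,0,0)$ through the following values.
\[\begin{array}{ll}
\text{fork:}&(1,a_{vp},a_{vr});\\
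(m,3)\text{-hook:}&(1,a,0),\ ([3],a,a);\\
(3,5)\text{-hook:}&(1,1,0),\ (0,1,\phi),\ (0,\phi,\phi),\ (\phi,\phi,1).
\end{array}\]
The walls of these moves are in $\Omega$. For an $(m,3)$-hook at $v_0$, they are $\alpha_p$, $s_p\alpha_v$, and $s_p\alpha_r=s_r\alpha_p$. We show below that the next sweep, the \dfn{turn}, fixes $uG$. The trajectory then retraces its moves.

If $v_ne$ has an even label, alternating $s_e$ and $s_{v_n}$ leads from $g_n$ to $g_nt\in g_nG$, and the trajectory heads back along the path. If the label is odd, alternating leads to $(x_e,x_{v_n},x_y)=([3],a,0)$. The next sweep gives $(1,a,a)$, since the wall of the step at $y$ is $tg_{n+1}^{-1}\alpha_{v_n}\in\Omega$. The following step at $v_n$ has wall $g_{n+1}^{-1}\alpha_y$, so it fixes $uG$, and this sweep is also a turn.

\medskip\noindent\textbf{The remaining steps.}
Every step not yet described is blocked or has wall strongly orthogonal to $\beta$, with three possible exceptions. We show that their walls $\mu$ are not in $\Omega$. By symmetry, it suffices to treat the cap at $v=v_0$.

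\emph{The turning step at $v$ (for a fork) or at $p$ (for a hook), when $vp$ is thick.} Here $G\subseteq W_{I\setminus\{p\}}$, so a root of $\Omega$ with $p$ in its support lies in $GV_{\{v,p\}}$. The generator of $G$ coming from the other end, if there is one, is the reflection in a root outside $V_{\{v,p,r\}}$. It fixes each vector of $V_{\{v,p,r\}}$ that it keeps in this subspace. So if $\mu\in\Omega$, then $\mu$ lies in $V_{\{v,p\}}$ or, for a hook, in $s_rV_{\{v,p\}}$. But $\mu$ has coefficients $(1,a_{vp},a_{vr})$ for a fork and $(a,a^2,1)$ for a hook.

\emph{A step at a neighbor $j\neq p$ of $v$ during the turn at a $(4,3)$-hook.} Here $\mu=\alpha_j+a_{vj}(\alpha_v+\sqrt2\alpha_p)$. If $\mu\in\Omega$, then $\mu\in GV_{\{v,p\}}$, as above. But $\mu$ and $\beta$ span $s_ps_vs_pV_{\{v,j\}}$, contradicting Lemma~\ref{lem:deodhar}.

\emph{A step at a vertex $j\notin\{v_n,y\}$ joined by a thin edge to $v_n$ or $y$, while that neighbor has coefficient $a$ at an odd edge $v_ne$.} Here $g_{n+1}\mu$ is $\alpha_{v_n}+\alpha_j$ or $\alpha_{v_n}+\alpha_y+\alpha_j$. With $\alpha_e$, it spans a plane conjugate to $V_{\{v_n,e\}}$. If $\mu\in\Omega$, then Lemma~\ref{lem:deodhar} shows that this plane is a translate of $V_{\{v_n,e\}}$ under $g_{n+1}Gg_{n+1}^{-1}$. That group is generated by $s_y$ and, for a hook, $s_r$, so no such translate involves $\alpha_j$.

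Thus, the trajectory visits finitely many cosets $uG$, all in $H_\beta^+$.
\end{proof}

\begin{proposition}\label{prop:sporadic}
The paths $(m,3,4,3)$ and $(m,3,3,5)$, for $m\geq3$, and $(3,5,3)$ are ancient.
\end{proposition}
\begin{proof}
For the first two families, number the vertices $0,\ldots,4$. Let $J=\{1,2,3,4\}$, $\beta=\alpha_1$, and $a=a_{01}$. Use the piece $P(J,\id)$ and the pieces $P(\{0,1\},g)$ for all $g\in W_J$ fixing $\beta$. If $\mu\in\Omega$ has $\alpha_0$-coefficient $b\neq0$, then a computation in $V_{\{0,1\}}$ gives
\begin{equation}\label{eq:invariant}
\ip\mu\beta^2=4-(4-a^2)b^2.
\end{equation}
Let $u\in W_J$. The step at $0$ moves if $u\beta\in W_{\{2,3,4\}}\alpha_1$. By \eqref{eq:invariant}, it stays if $x_1\neq1$. From $s_0u$, the step at $1$ stays if $x_1=x_2=1$: its wall has $b=a$ and $\ip\mu\beta=1-a^2$, so \eqref{eq:invariant} would require $a^2=3/2$. The other steps below have walls in $\Phi_J$, so they move. Starting with an even sweep, we obtain
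\[(a,1,1,\sqrt2,\sqrt2)\to(0,1,2,\sqrt2,0)\]
in the first family and
\[(a,1,1,\phi^2,\phi^2)\to(0,1,\phi^2,\phi^2,\phi)\to(0,\phi,\phi^2,\phi^2,\phi)\to(0,\phi,\phi,\phi^2,\phi^2)\to(0,0,\phi,2\phi,\phi^2)\]
in the second. The $J$-parts of the two initial roots are $s_4s_3s_2\alpha_1$ and $s_4s_3s_4s_3s_2\alpha_1$, so the step at $0$ does move. At both ends of each list, the other sweep fixes the root. So the root travels back and forth forever, and the trajectory remains in $(W_J\cup s_0W_J)\cap H_\beta^+$.

For $(3,5,3)$, number the vertices $1,\ldots,4$. Let $\beta=(\phi,\phi,\phi,\phi)$ and $\mu=s_4s_2s_3s_1\alpha_2=(1,\phi^2,\phi,\phi)$, and let $\mu'$ be the reverse of $\mu$. Use the pieces
\[P(\{1,2,3\},s_4)\cap H_\mu^+\qquad\text{and}\qquad P(\{2,3,4\},s_1)\cap H^+_{\mu'}.\]
Both contain $P(\{2,3\},s_1s_4)$, and $\mu,\mu'\notin\Omega$. Two sweeps lead from $\id$ to $s_1s_3s_2s_4$, where $\gamma=(1,\phi^2,\phi^2,0)$. In the next sweep, the step at $4$ is blocked and the step at $2$ has wall $\mu$, so the trajectory turns back. By symmetry, it turns again at $s_2s_4s_1s_3$.
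\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
By Proposition~\ref{prop:futuristic}, it remains to show that a non-ancient tree $\Delta$ with finite labels is on the list. The simply laced case is known, so assume that $\Delta$ has a thick edge. We write (A) and (B) for the two cases of Proposition~\ref{prop:caps}.

Suppose $\Delta$ has a vertex $b$ of degree at least $3$. By (B) with $n=0$, the edges at such a vertex are all thin or all thick. They cannot all be thin, by (B) applied to a shortest path to a thick edge. By (A), the degree of $b$ is $3$. Also by (A), a path of odd thick edges starting at $b$ cannot reach an even edge, a thin edge, or another branch vertex. So $\Delta$ has type (F2).

Now suppose $\Delta$ is a path that is not of type (F3). Consider consecutive labels $3,m$ with $m\geq4$, read in either direction. Suppose the next label is $3$. By Proposition~\ref{prop:sporadic}, either $\Delta=F_4$ or $m\geq6$. In the latter case, (B) shows that there is no other thick edge, so $\Delta$ has type (F4).

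Otherwise, (A) shows that every such pair $3,m$ is followed only by odd labels that are at least $5$. So $\Delta$ is $(3^k,m,\mathbf z)$ or $(\mathbf y,m',3^k,m,\mathbf z)$ with $m,m'\geq4$. If neither $m$ nor $m'$ is $5$, this is (F5). If $m=5$, say, then (B) and Proposition~\ref{prop:sporadic} leave only (F6).
\end{proof}

\section{Undecidability}\label{sec:undecidable}

\subsection{Star Groups}

Call $W$ a \dfn{star group} if $I=\{o\}\sqcup Z\sqcup L$, where $m(o,w)=5$ for $w\in L$, $m(o,z)=2$ for $z\in Z$, and all other $m(i,j)$ with $i\neq j$ are $2$ or $\infty$. We call $o$ the \dfn{origin}, the elements of $L$ \dfn{leaves}, and the elements of $Z$ \dfn{letters}. Consider elements $u=s_Ng$, where $N\subseteq L$ is independent and $g\in W_Z$. A step at $i\neq o$ is \dfn{free} if $i$ is adjacent to no element of $N$. Its wall is then $\pm g^{-1}\alpha_i$.

\begin{lemma}\label{lem:realize}
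Fix an ordering of $I$. Let $u_j=s_{N_j}g_j$ be a periodic sequence with $u_j\in\{u_{j-1},s_{i_j}u_{j-1}\}$. Suppose that $|N|\geq2$ at every step at $o$, that steps at elements of $N$ move, and that only free steps move. Suppose also that no free step that stays has the same wall, up to sign, as a step that moves. Then the Coxeter element is not futuristic.
\end{lemma}
\begin{proof}
Let $\beta=\alpha_o$. Apply Lemma~\ref{lem:pieces} to the pieces $P(\{o,i_j\},g_{j-1})$ for all steps $j$ that move. Since $u\beta=\alpha_o+\phi\sum_{w\in N}\alpha_w$, the steps that are not free are blocked. The roots of $\Omega$ with zero $\alpha_o$-coefficient are exactly the walls of the moving steps, up to sign. So the sequence is a trajectory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:questions}\textup{(i)}]
Let $Z=\varnothing$ and $L=\{1,\ldots,6\}$, with $m(i,j)=\infty$ exactly when $|i-j|\geq3$. Use the ordering $o,5,3,6,1,4,2$, and let every free step move. At the steps at $o$, the set $N$ cycles through $\{1,2\},\{3,4\},\{5,6\}$. So this Coxeter element is not futuristic.

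Now use $o,1,\ldots,6$, and suppose there is a periodic trajectory outside $\LL$. After a crossing to a leaf, the next step at that leaf would violate (R1). So the center is always $o$, and $|N|\geq2$ at each of its steps. Consider consecutive sets $N,N'$. If $\max N>\max N'$, then (T) shows that $\max N$ commutes with three smaller leaves, which is false. So $\max N$ increases forever, a contradiction.
\end{proof}

\subsection{Encoding the Identity Correspondence Problem}

Let $\mathbb F$ be the free group of rank $2$. Bell and Potapov \cite{BP} proved that the following problem is undecidable: given $h_1,\ldots,h_d\in\mathbb F\times\mathbb F$, is some nonempty product of these elements, with repetition allowed, equal to the identity? If so, we call the instance \dfn{solvable}.

We construct a star group $W_0$ from an instance. Take six letters with $W_Z=U\times U$, where $U$ is the free product of three groups of order $2$. The even subgroup of $U$ is isomorphic to $\mathbb F$, so we can write each $h_l$ as a nonempty word of even length in $Z$.

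For each occurrence of a letter in each word, create a \dfn{cell} of twelve leaves
\[\x_1,\y_1,\x_2,\y_2,\ldots,\x_6,\y_6.\]
Concatenate the cells of a word, reading the word from right to left, and close the list into a directed cycle called a \dfn{road}. Identify the final leaves $\y_6$ of all the roads to form a single leaf, the \dfn{hub}. Two leaves commute exactly when they are consecutive on a road or form one of the pairs
\[\y_1\y_2,\qquad \x_3\x_4,\qquad\x_5\x_6,\qquad\x_2\y_4\]
within a cell. A leaf commutes with a letter $z$ exactly when it is $\x_3$ or $\y_3$ in a cell for $z$. Let $c_0$ be given by the ordering
\[o<Z<\x_6<\x_1<\x_4<\x_2<\x_3<\x_5<\y_2<\y_3<\y_4<\y_5<\y_6<\y_1,\]
with ties broken arbitrarily. Let $X$ and $Y$ be the sets of $\x$-leaves and $\y$-leaves. A \dfn{pair} is a set of two commuting leaves. Write $N\to N'$ when (T) holds.

\begin{lemma}\label{lem:control}
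Let $N\to N'$ be pairs. If $N'\subseteq X$, then $N\subseteq X$. If $N\subseteq Y$, then $N'\subseteq Y$. In both cases, $\max N<\min N'$. Moreover, every periodic sequence of pairs related by $\to$ consists of pairs $\{\x_k,\y_k\}$ that follow the roads forward.
\end{lemma}
\begin{proof}
Suppose $N'\subseteq X$. An element of $N\cap Y$ must commute with both elements of $N'$, so it is the leaf $\y_3$ or $\y_5$ between them. That leaf commutes with no other leaf, so it lies in no pair disjoint from $N'$. Next suppose $N=\{\y_1,\y_2\}$. An element of $N'\cap X$ must be $\x_2$, so $N'=\{\x_2,\y_4\}$. This violates (T) because $\y_4<\y_1$. The inequality follows because distinct pairs within $X$, or within $Y$, are completely adjacent to one another.

A periodic sequence therefore consists of pairs $\{x^{(t)},y^{(t)}\}$ with $x^{(t)}\in X$ and $y^{(t)}\in Y$. By (T), consecutive terms of the walk $x^{(0)},y^{(0)},x^{(1)},y^{(1)},\ldots$ commute. Terms two apart are distinct, and they increase unless they commute. Each of $\x_1,\y_1,\y_2,\x_3,\x_4,\x_5,\x_6$ commutes with exactly two leaves of the opposite kind, and the walk can pass through it only in the forward direction. Every edge of a road has such an endpoint, so it can only be used forward. Using $\x_2\y_4$ would then require $\y_1,\x_2,\y_4$ or $\y_4,\x_2,\y_2$, and both are decreasing.
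\end{proof}

\begin{proposition}\label{prop:complete}
If the instance is solvable, then $c_0$ is not futuristic.
\end{proposition}
\begin{proof}
Take a shortest solution, and follow the corresponding roads through the pairs $\{\x_k,\y_k\}$. These transitions satisfy (T). The only free step at a letter is the step at the letter of a cell when $N=\{\x_3,\y_3\}$; let it move. This gives a periodic sequence, and we check the last condition of Lemma~\ref{lem:realize}.

The old $\y$-leaf is present during all steps in $X$, and the new $\x$-leaf is present during all steps in $Y$. It follows that only two kinds of free steps stay: the step at $\x_2$ when $N=\{\y_4\}$, and the steps at unused neighbors of the hub along the roads. In both cases, the leaf $x$ involved commutes with no letter. So $-\ip{\alpha_x}{\cdot}$ lies in the open fundamental chamber of $W_Z$, and the wall $g^{-1}\alpha_x$ determines $x$ and $g$.

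Since all the words have even length, the parity of the length of $g$ depends only on the position along a road. It differs between the steps where $\x_2$ moves and the free step where it stays. Since the solution is shortest, the visits to the hub in one period have distinct values of $g$. A neighbor of the hub thus moves only at values of $g$ at which it is used.
\end{proof}

We prove the converse in a stronger form, which will let us control all orderings at once.

\subsection{Gluing Copies}

Let $k$ be the rank of $W_0$. Let $\mathcal E$ be a $k$-uniform hypergraph on $\{1,\ldots,n\}$ with no cycles of length $2$ or $3$. On each hyperedge, place a copy of $\Gamma_{W_0}$ so that the ordering for $c_0$ agrees with the natural order. Join by an edge labeled $\infty$ any two vertices that lie in no common hyperedge. Call the resulting group $W_{\mathcal E}$, and let $c_{\mathcal E}$ be given by the natural order.

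\begin{proposition}\label{prop:sound}
If $c_{\mathcal E}$ is not futuristic, then the instance is solvable.
\end{proposition}
\begin{proof}
Take a periodic trajectory outside $\LL$. Section~\ref{subsec:star} applies, and $\beta$ is tame. Whenever the set $N$ at a step at the center has more than two elements, replace it with an arbitrary two-element subset. This preserves (T).

Fix a center $v$, and order the other vertices as they are toggled after $v$. Two vertices that lie in different copies through $v$ are joined by an edge labeled $\infty$. So a pair at $v$ lies in a single copy, whose origin is $v$. Define the \dfn{height} of a pair to be its maximum if it lies in $X$, its minimum if it lies in $Y$, and the largest $\x$-leaf of its copy otherwise. Define the height of a singleton to be its element. By Lemma~\ref{lem:control}, a transition between pairs in one copy does not decrease the height. A transition between sets in different copies strictly increases it, since (T) gives $\max N<\min N'$.

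\medskip\noindent\textbf{Case 1.} Suppose the current root crosses some edge. Join the points $\rho u_j$ to form a closed curve. By Lemma~\ref{lem:hinge}, the curve meets the pairwise disjoint sets $D_\Pi$ only when $\gamma=\phi(\alpha_p+\alpha_q)$ in the middle of a crossing, and it then passes from one side to the other. By Lemma~\ref{lem:deodhar}, its next passage through the same $D_\Pi$ crosses the same edge in the opposite direction.

Each edge labeled $5$ has an origin end and a leaf end. Choose a crossing from an origin $p$ to a leaf $v$ for which the time until the return through the same $D_\Pi$ is minimal. It enters a component $R$ of $\mathcal C\setminus\bigcup_\Pi D_\Pi$. Before the return, each exit from $R$ is undone by a reentry through the same hyperplane. By minimality, each such exit is from a leaf to an origin. Omitting these excursions, we get a sequence of transitions at $v$ from $\{p\}$ back to $\{p\}$. Every singleton in it is the only neighbor of $v$ with finite label in its copy. The height therefore strictly increases at the first transition and never decreases, a contradiction.

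\medskip\noindent\textbf{Case 2.} Suppose there are no crossings. Then the center is fixed and the height is constant, so all the pairs lie in one copy. By Lemma~\ref{lem:control}, they follow its roads. This holds for every choice of two-element subsets, so the original sets were already pairs. Some leaf of the copy is in the support at all times, so every step outside the copy is blocked. We may thus write $u=s_Ngu^*$ with $g\in W_Z$ and $u^*$ fixed.

Consider the traversal of a cell for the letter $z$. The only step that can change $g$ is the step at $z$ when $N=\{\x_3,\y_3\}$. Before it, the step at $\x_2$ moves when $N=\{\y_1\}$. After it, the step at $\x_2$ stays when $N=\{\y_4\}$. If $g$ had not changed, these two steps would have the same wall. So $g$ changes to $s_zg$. Traversing the $l$-th road thus multiplies $g$ by $h_l$, and periodicity gives a solution.
\end{proof}

The next lemma is a variant of the probabilistic construction of Ne\v set\v ril and R\"odl \cite{NR}.

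\begin{lemma}\label{lem:ramsey}
For every $k\geq3$, there is a hypergraph $\mathcal E$ as above such that every linear order on its vertices agrees on some hyperedge with the natural order or its reverse.
\end{lemma}
\begin{proof}
Fix a linear order. By the Erd\H os--Szekeres theorem, every set of $k^2$ vertices has a monotone $k$-subset. So at least $\binom nk/\binom{k^2}k$ of the $k$-sets are monotone. Select each $k$-set independently with probability $n^{5/4-k}$. By the Chernoff bound, the probability of selecting at most $n$ monotone sets is at most $\exp(-\epsilon n^{5/4})$ for some $\epsilon=\epsilon(k)>0$ and all large $n$. This is $o(1/n!)$. The expected number of cycles of length $2$ or $3$ is $O(n^{3/4})$. For large $n$, some selection thus has fewer than $n$ short cycles and more than $n$ monotone sets for every order. Delete one hyperedge from each short cycle.
\end{proof}

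\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given an instance, find $\mathcal E$ as in Lemma~\ref{lem:ramsey} by exhaustive search. If the instance is not solvable, then $c_{\mathcal E}$ is futuristic by Proposition~\ref{prop:sound}. If it is solvable, then neither $c_0$ nor (by reversing time) $c_0^{-1}$ is futuristic. Every ordering of the vertices restricts to one of these on some copy, so $W_{\mathcal E}$ is ancient. An algorithm for either problem would therefore decide solvability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:questions}\textup{(ii)--(iv)}]
Take the ancient group $W_{\mathcal E}$ of a solvable instance. A set of at least two vertices spanning no edge labeled $\infty$ lies in one copy. No four leaves of $W_0$ commute pairwise, so such a set induces a star with at most three edges, all labeled $5$, together with isolated vertices. This graph is futuristic by Theorem~\ref{thm:forest}. Hence, every minimally ancient or minimally non-futuristic standard parabolic subgroup of $W_{\mathcal E}$ has an edge labeled $\infty$.

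For (iv), take an unsolvable instance. Then $c_0$ is futuristic, by Proposition~\ref{prop:sound} for a single hyperedge. Follow one road without moving any letter. The star roots form a closed walk in the small-root billiards graph, and its labels multiply to the identity. Each skipped step is either blocked, so that there is no edge, or at a vertex outside the support, so that the edge is dotted \cite[Section~6]{BDHKL}. The walk is therefore billiards-plausible.
\end{proof}

\section{Further Directions}\label{sec:future}

For an unsolvable instance, our construction produces one futuristic Coxeter element, and it says nothing about the others. So the following question remains open.

\begin{question}
Is there an algorithm that decides whether a Coxeter group is futuristic?
\end{question}

The construction also relies on edges labeled $\infty$, whereas for forests these edges can simply be deleted.

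\begin{question}
Is futuristicity of Coxeter elements decidable when all edge labels are finite, or when $\Gamma_W$ has no triangles?
\end{question}

\end{document}
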